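\documentclass{siamltex}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{algorithm,algorithmicx,algpseudocode}

\newcommand{\tn}[1]{|\!|\!|{#1}|\!|\!|}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Convergence and failure of rescaling algorithms\\ up to the blow-up time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rescaling algorithm of Berger and Kohn follows a blow-up solution through an unbounded number of mesh refinements. We determine when its output remains accurate, for a semilinear convection-diffusion equation in any dimension whose solution blows up with the stable logarithmic profile. Let $h$ and $\tau\sim h^2$ be the rescaled mesh-size and time step. If the reaction is integrated by a method of order $r$, the relative error after $k$ refinements is $O(h^2+k\tau^r)$, and it tends to zero if and only if $k\tau^r\to0$. In particular, the classical explicit Euler version does not converge uniformly. If the reaction is integrated exactly and new meshes are initialized by cubic interpolation, the pointwise relative error is $O(h^2)$ through all of the infinitely many refinements, after an $O(h^2)$ translation of the singularity. We also obtain a residual tolerance under which any approximation stays accurate up to the blow-up time.
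\end{abstract}

\begin{keywords}
finite time blow-up; rescaling algorithm; adaptive mesh refinement; blow-up profile; uniform error estimates
\end{keywords}

\section{Introduction}

A solution that blows up in finite time passes through infinitely many length and time scales, so no fixed mesh can follow it to the end. The classical remedy is the rescaling algorithm of Berger and Kohn \cite{BK88}. Whenever the amplitude has grown by a fixed factor, a finer mesh is laid over the peak, and every scale is computed with the same relative resolution. Moving mesh methods \cite{BHR96} rest on the same scale invariance. Berger and Kohn used their algorithm to compute the shape of the singularity of the semilinear heat equation, including a logarithmic correction to self-similarity that was later established analytically \cite{BrK94,FK92,HV93,MZ97,V92}.

The error analysis has not kept pace with these computations. Convergence of the rescaling algorithm is known on time intervals that end before blow-up \cite{N17}, and convergence of the numerical blow-up time is studied in \cite{CW25}. A recent analysis for quenching likewise treats a fixed number of rescalings \cite{BS26}. On a fixed mesh, the blow-up rate and set of the discrete solution can be described \cite{G06}, but the peak is eventually unresolved. Cangiani, Georgoulis, Kyza and Metcalfe \cite{CGKM16} drew attention to the missing justification of rescaling methods and proposed to drive the refinement by conditional a posteriori bounds; see also \cite{KM11,KM20,MW22}. For a given tolerance, those bounds stop at a positive distance from the blow-up time. Accuracy that is uniform over all scales is known for scale-invariant ordinary differential equations (ODEs) \cite{BLP01}. We are not aware of such a result for the semilinear heat equation.

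Here we analyse the rescaling algorithm without any restriction on the number of refinements. We assume that the exact solution $u$ blows up at one point with the stable profile, and that the first refinement takes place at a sufficiently large amplitude, independent of the mesh-size. Our main result, Theorem~\ref{main}, has two parts. First, if the reaction is integrated exactly and each new mesh is initialized by cubic interpolation, the numerical solution $U$ satisfies
\begin{equation}\label{intro_bound}
|U-u_\zeta|\le Ch^2(1+u_\zeta)\quad\text{at every node of every mesh.}
\end{equation}
Here $u_\zeta$ is the exact solution with its singularity moved by $O(h^2)$ to the numerical blow-up point and time. Thus a single computation at fixed resolution captures the time, location, rate and logarithmic profile of the singularity to second order. Second, uniform convergence fails for every reaction integrator of finite order $r$, including the explicit Euler method of \cite{BK88}. The computation is then accurate for $o(\tau^{-r})$ refinements and no longer, however the exact solution is translated. The proof also gives a tolerance law that applies to arbitrary methods (Theorem~\ref{residual}).

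The difficulty is that the linearized rescaled equation has a neutral mode, which governs the width of the peak. At the $k$th refinement this mode has size $1/k$ and changes by about $1/k^2$, whereas the discretization error does not decrease with $k$. Consistency and stability therefore do not suffice, and we have to identify the part of the truncation error that acts on this mode. The splitting into Hermite modes and the weighted maximum norms come from the theory of the continuous problem \cite{BrK94,FK92,HV93,MZ97}; two exact solutions are compared after a translation in \cite{FZ00}. Exact integration of the reaction has been proposed for blow-up problems in \cite{BGK15,LR94}.

Section~\ref{ode_sec} isolates the effect of the time-stepping scheme in the ODE. Sections~\ref{model_sec} and~\ref{disc_sec} describe the model problem and the algorithm. The error bound is derived in Section~\ref{bound_sec} and applied to general adaptive methods in Section~\ref{tol_sec}. Section~\ref{concl_sec} contains concluding remarks.

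\section{Rescaling in ODEs}\label{ode_sec}

Throughout, $p>1$ and
$$\beta:=\frac1{p-1},\qquad \kappa:=\beta^\beta,\qquad q:=p\beta=1+\beta .$$
With a value $u>0$ we associate $w:=\beta u^{1-p}$, the time in which the solution of $u'=u^p$ starting from $u$ blows up. Thus $u=\kappa w^{-\beta}$ and $pu^{p-1}=q/w$. The exact flow
$$\Phi_\sigma(u)=u\big(1-(p-1)\sigma u^{p-1}\big)^{-\beta}$$
acts as $w\mapsto w-\sigma$. We consider one-step methods $\Psi_\sigma(u)=u\psi(\sigma u^{p-1})$ with $\psi$ smooth near zero. Either $\Psi=\Phi$, or $\Psi$ has \emph{order} $r\ge1$, meaning that
\begin{equation}\label{order}
\Psi_\sigma(u)-\Phi_\sigma(u)=\gamma\sigma^{r+1}u^{p+r(p-1)}\big(1+O(\sigma u^{p-1})\big),\qquad\gamma\ne0 .
\end{equation}
The explicit, implicit and improved Euler methods compared in \cite{CGKM16} have $(r,\gamma)=(1,-p/2)$, $(1,p/2)$ and $(2,-p(p+1)/12)$, respectively.

Between two refinements, the rescaled value of $w$ at the peak decreases from $1$ to $1/4$. The next lemma describes what happens to a neighbouring point that lags slightly behind.

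\begin{lemma}\label{ode_lemma}
Let $w^N$ be obtained from $w^0=1+O(\tau)$ by $N=3/(4\tau)+O(1)$ steps of length $\tau$ with a method of order $r$. Then
$$\frac{\ud w^N}{\ud w^0}=1+\gamma\beta^r(4^r-1)\tau^r+O(\tau^{r+1}).$$
\end{lemma}
\begin{proof}
By \eqref{order}, one step is $w\mapsto w-\tau-\gamma\beta^r\tau^{r+1}w^{-r}+O(\tau^{r+2})$, and this expansion may be differentiated. The product of the $N$ derivatives equals $1+\gamma\beta^r\tau^r\int_{1/4}^1rw^{-r-1}\,\ud w+O(\tau^{r+1})$.
\end{proof}

In the partial differential equation, diffusion multiplies the lag by about $1-1/k$ during the $k$th stage, and this produces the logarithm. Lemma~\ref{ode_lemma} suggests that the integrator competes with diffusion once $k\tau^r$ is of order one. Section~\ref{bound_sec} proves that it does.

\section{Model problem}\label{model_sec}

Let $\Omega\subset\mathbb{R}^d$, $d\ge1$, be a box with integer vertices and ${\bf a}={\bf a}(x)$ a smooth vector field. We consider
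\begin{equation}\label{pde}
u_t-\Delta u+{\bf a}\cdot\nabla u=u^p\quad\text{in }\Omega\times(0,T),\qquad u(\cdot,0)=u_0\ge0,
\end{equation}
with homogeneous Dirichlet or periodic boundary conditions. For functions on $\mathbb{R}^d$ we write $\jy:=(1+|y|^2)^{1/2}$ and
$$\|g\|:=\sup_y\jy^{-4}|g(y)|,\qquad \|g\|_*^2:=\int g^2\ee^{-|y|^2/4}\,\ud y .$$

\begin{definition}
The solution $u$ blows up with the stable profile at $(x^*,T)$, $x^*\in\Omega$, if the following hold.
\begin{itemize}
\item[\rm(A1)] $u$ is of class $C^{4,2}$ on $(\bar\Omega\times[0,T])\setminus\{(x^*,T)\}$.
\item[\rm(A2)] As $(x,t)\to(x^*,T)$,
$$w(x,t)=(1+o(1))\bigg(T-t+\frac{|x-x^*|^2}{4q\,|\log(T-t+|x-x^*|^2)|}\bigg).$$
\item[\rm(A3)] The function $v(y,s):=\ee^{-\beta s}u(x^*+\ee^{-s/2}y,T-\ee^{-s})$, extended by zero, satisfies
$$\Big\|v(\cdot,s)-\kappa+\frac{\kappa}{4ps}(|y|^2-2d)\Big\|_*=o(1/s)\quad\text{as }s\to\infty.$$
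\end{itemize}
\end{definition}

We assume (A1)--(A3) from now on. The first is the usual regularity requirement for second order differences. The other two describe the behaviour computed in \cite{BK88}. For $d=1$ and ${\bf a}=0$, they hold for all blow-up solutions with even data decreasing in $|x|$, which is the class considered there \cite{HV93,S19,V93}. On the whole space, this behaviour occurs for open sets of data in every dimension, also with gradient terms \cite{EZ11,FMZ00,MZ97}. We use nothing from these works beyond (A1)--(A3).

By (A2), the rescaling of $u$ on a backward parabolic cylinder of radius $w(x,t)^{1/2}$ tends uniformly to a solution of the ODE as $(x,t)\to(x^*,T)$. Interior parabolic estimates then give
\begin{equation}\label{odelike}
\partial_x^m\partial_t^j(w+t)=o\big(w^{1-|m|/2-j}\big),\qquad |m|+j\ge1 .
\end{equation}

We also need finer information near the peak. Let $\cL:=\Delta-\frac12y\cdot\nabla+1$, so that
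$$(\ee^{\sigma\cL}g)(y)=\ee^\sigma\big(\ee^{(1-\ee^{-\sigma})\Delta}g\big)(\ee^{-\sigma/2}y).$$
The operator $\cL$ is self-adjoint for $\|\cdot\|_*$, with eigenvalue $1-j/2$ on the Hermite polynomials of degree $j$. Those of degree two are $H_A(y):=y\cdot Ay-2\operatorname{tr}A$ with $A$ symmetric. Let $\Pi$ be the orthogonal projection onto the polynomials of degree at most two. One stage of the algorithm corresponds to
$$(\cT g)(y):=(\ee^{(\log4)\cL}g)(y)=4(\ee^{\frac34\Delta}g)(y/2).$$

\begin{lemma}\label{semigroup}
We have $\|\ee^{\sigma\cL}(1-\Pi)g\|\le C\ee^{-\sigma/2}\|g\|$ for $\sigma\ge0$. Moreover, there is $K_0=K_0(d)$ such that the norm $\tn{g}:=\|g\|+K_0\|g\|_*$ has the following property: if $\Pi\rho=0$ and $|R|\le|\cT\rho|$, then $\tn{(1-\Pi)R}\le\frac23\tn{\rho}$.
\end{lemma}
\begin{proof}
The first bound is clear for $\sigma\le1$. For $\sigma\ge1$, the function $(\ee^{(1-\ee^{-\sigma})\Delta}g)(z)$ differs from its quadratic Taylor polynomial at zero by at most $C\|g\|(|z|^3+|z|^4)$. Hence $\ee^{\sigma\cL}g$ lies within $C\ee^{-\sigma/2}\|g\|$ of the range of $\Pi$, and we apply $1-\Pi$.

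If $\Pi\rho=0$, then $\|\cT\rho\|_*\le\frac12\|\rho\|_*$. For large $|y|$ we have $|\cT\rho|\le\frac12\|\rho\|\jy^4$, because $\cT\jy^4/\jy^4\to\frac14$. For bounded $y$, the Cauchy--Schwarz inequality gives $|\cT\rho|\le C\|\rho\|_*$. Thus $\|(1-\Pi)R\|_*\le\frac12\|\rho\|_*$ and $\|(1-\Pi)R\|\le\frac12\|\rho\|+C'\|\rho\|_*$. Take $K_0=6C'$.
\end{proof}

Set $s_k:=k\log4$ and $u_k(y,\vartheta):=4^{-\beta k}u(x^*+2^{-k}y,T-4^{-k}\vartheta)$.

\begin{lemma}\label{exact}
Fix $M>0$. Uniformly for $|y|\le M\sqrt k$ and $\frac18\le\vartheta\le2$, as $k\to\infty$,
$$u_k=\kappa\vartheta^{-\beta}+\vartheta^{-q}(\pi_k+G_k),\qquad|\partial_y^mG_k|\le C_mk^{-2}\jy^4\quad\text{for all }m.$$
Here $\pi_k(\cdot,\vartheta)$ is a polynomial of degree at most two whose coefficients differ by $o(1/k)$ from those of $-\kappa(|y|^2-2d\vartheta)/(4ps_k)$.
\end{lemma}
\begin{proof}
Let $\chi(x)$ be a smooth cut-off, equal to one near $x^*$ and supported in a small ball, and put $g:=\chi v-\kappa$. Both $v$ and $\nabla v$ are bounded on the support of $\chi$. Therefore
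$$g_s=\cL g+F,\qquad|F|\le C(g^2+\ee^{-s/2}).$$
By (A3), $\Pi g=-\kappa(|y|^2-2d)/(4ps)+o(1/s)$. By (A2) and the boundedness of $g$, we have $|g|\le C|y|^2/s+o(1)$ uniformly in $y$. Consequently $g_-:=(1-\Pi)g$ satisfies $|g_-|\le C\jy^2/s+o(1)$, and hence
$$\|g^2\|\le Cs^{-2}+o(1)\|g_-\|.$$
Duhamel's formula and Lemma~\ref{semigroup} give, for a large fixed $\bar s$,
$$\|g_-(s)\|\le C\ee^{-(s-\bar s)/2}+C\int_{\bar s}^s\ee^{-(s-\sigma)/2}\big(\sigma^{-2}+o(1)\|g_-(\sigma)\|\big)\,\ud\sigma .$$
Gronwall's inequality yields $\|g_-\|\le Cs^{-2}$. It follows that $|g|\le C\jy^2/s$ and $\|F\|\le Cs^{-2}$.

Define $\pi_k$ and $G_k$ as $\vartheta\,\Pi g$ and $\vartheta g_-$, evaluated at $(y/\sqrt\vartheta,s_k-\log\vartheta)$. In a slightly larger region than the one stated, $u_k$ is bounded above and away from zero, and has bounded derivatives. The difference $u_k-\kappa\vartheta^{-\beta}$ solves a linear equation with smooth bounded coefficients there, so all its derivatives are $O(\jy^2/k)$. Up to a convection term of size $2^{-k}$, $F$ is a smooth function of $g$ vanishing to second order. Thus all $y$-derivatives of $F-\Pi F$ are $O(\jy^4/k^2)$. Since $G_k$ solves the heat equation with this source, interior estimates complete the proof.
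\end{proof}

\section{Discretization}\label{disc_sec}

Fix $\nu\in(0,\frac1{2d})$, $\alpha\in(0,1)$ and a positive integer $k_0$. Let $1/h$ be an integer and $\tau:=\nu h^2$. \emph{Level} $k\ge k_0$ has mesh-size $h_k:=2^{-k}h$ and time step $\tau_k:=4^{-k}\tau$. Its nodes are the points of $h_k\mathbb{Z}^d$ in a box $B_k$, at the times $t_k+n\tau_k$. With $\Delta_k$ and $\nabla_k$ the standard centred differences, a step of length $\sigma\le\tau_k$ is
$$S_k^\sigma U:=\Psi_\sigma(U)+\sigma(\Delta_k-{\bf a}\cdot\nabla_k)U .$$
The values on level $k$ at one of its times $t>t_k$ are defined by three rules.
\begin{itemize}
\item Interior nodes take the value $S_k^{\tau_k}U(t-\tau_k)$, unless they are passive.
\item If level $k+1$ exists, the nodes of level $k$ inside $B_{k+1}$ are \emph{passive} and copy its values. For $d\ge2$, this applies only at distance at least $2^{-k-1}$ from $\partial B_{k+1}$.
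\item For $k>k_0$, boundary nodes take the multilinear interpolant of $S_{k-1}^{t-t'}U(t')$, where $t'$ is the last time of level $k-1$ before $t$. Level $k_0$ uses the boundary condition of \eqref{pde}.
\end{itemize}
New levels are created by Algorithm~\ref{alg}. There $\cI$ is tensor-product interpolation, either linear or cubic; the cubic rule has midpoint weights $(-1,9,9,-1)/16$.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\State {\bf Input:} $u_0$, $h$, $\nu$, $\alpha$, $k_0$, $\Psi$, $\cI$.
\State Set $k=k_0$, $t=t_{k_0}=0$, $B_{k_0}=\bar\Omega$ and $U=u_0$ at the nodes.
\Loop
\State $t\leftarrow t+\tau_k$. Update every level that has nodes at time $t$.
\If{$\max U\ge\kappa4^{\beta(k+1)}$ on level $k$}
\State Let $B_{k+1}$ be the smallest box containing its nodes with $U\ge\alpha\kappa4^{\beta(k+1)}$.
\State Set $t_{k+1}=t$, initialize level $k+1$ by $\cI U$, and let $k\leftarrow k+1$.
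\EndIf
\EndLoop
\end{algorithmic}
\caption{Rescaling algorithm}\label{alg}
\end{algorithm}

For $d=1$, ${\bf a}=0$, the explicit Euler method and linear $\cI$, this is the algorithm of \cite{BK88} with refinement factor two, written in physical variables. The one change is that we refine at a grid time instead of interpolating to the instant at which the threshold is reached.

Two solutions can be close in relative terms only if their singularities coincide. For a small \emph{shift} $\zeta=(\zeta_x,\zeta_t)$ we therefore set
$$u_\zeta(x,t):=u\big(x-\chi(x)\zeta_x,\;t-\chi_0(t)\zeta_t\big),$$
where $\chi_0$ is smooth, vanishes near $t=0$ and equals one for $t\ge T/2$. Near its singularity, $u_\zeta$ is a translate of $u$. It has the same initial and boundary values as $u$, and it solves \eqref{pde} up to a residual $O(|\zeta|(1+|\nabla u_\zeta|))$. The relative error up to the creation of level $k>k_0$ is
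$$\cE_k:=\inf_{\zeta:\ t_k<T+\zeta_t}\ \max\frac{|U-u_\zeta|}{1+u_\zeta},$$
with the maximum over all nodes with $t\le t_k$ on the levels below $k$. If level $k$ is never created, we put $\cE_k:=\infty$.

\section{An error bound up to the blow-up time}\label{bound_sec}

We treat two cases together. Either $\Psi=\Phi$ and $\cI$ is cubic, and we put $\omega:=\gamma:=0$; or $\Psi$ has order $r$ and $\cI$ is either rule, and we put $\omega:=\tau^r$.

The proof is an induction over the levels, which continues while a measure $\eta_k$ of the error stays below a small number $\eta_0$. Constants in $\lesssim$ and $O(\cdot)$ are independent of $k$, $k_0$, $h$ and $\eta_0$. The letter $\epsilon$ denotes any quantity that tends to zero, uniformly in $k$, as $k_0\to\infty$, $h\to0$ and $\eta_0\to0$.

\subsection{The induction hypothesis}

The \emph{$k$th variables} of a shift $\zeta$ are
$$y=2^k(x-x^*-\zeta_x),\qquad\vartheta=4^k(T+\zeta_t-t),$$
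with function values multiplied by $4^{-\beta k}$. In these variables $u_\zeta$ becomes $u_k$, level $k$ has mesh-size $h$ and time step $\tau$, and the convection field is $2^{-k}{\bf a}$. Put
$$\lambda:=\alpha^{1-p}-1,\qquad L_k:=(4q\lambda s_k)^{1/2},\qquad\cQ_k(c):=\{y:|y|_\infty\le cL_k\}.$$
We identify a lattice function $g$ with its piecewise constant extension. For small $h$, it splits uniquely into the restriction of a polynomial of degree at most two and a lattice function $\rho$ with $\Pi\rho=0$. The polynomial is $\Pi g+O(h\|g\|)$.

Let $\delta:=C(k_0)h^2$, with $C(k_0)\ge k_0$ chosen below. We say that the computation is \emph{controlled at level} $k>k_0$ if level $k$ is created and, for each $k_0<j\le k$, there is a shift $\zeta^j$ in whose $j$th variables the following hold.
\begin{itemize}
\item[(H1)] The time $t_j$ corresponds to $\vartheta=1+O(\epsilon)$, and $\cQ_j(0.9)\subset B_j\subset\cQ_j(1.1)$.
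\item[(H2)] At time $t_j$, on the nodes of level $j-1$ in $\cQ_j(1.5)$,
$$\vartheta^q(U-u_j)=\ell_j+H_{A_j}+\rho_j ,$$
where $\ell_j$ is affine and $\rho_j$ is a lattice function with $\Pi\rho_j=0$. Moreover,
$$\eta_j:=\delta+j\omega+\max_{k_0<i\le j}\big(i\|\ell_i\|+i|A_i|+i^2\tn{\rho_i}\big)\le\eta_0 .$$
\item[(H3)] $\zeta^{k_0+1}=0$ and, for $j<k$, in physical units,
$$|\zeta_x^{j+1}-\zeta_x^j|\le C_*2^{-j}\eta_j,\qquad|\zeta_t^{j+1}-\zeta_t^j|\le4^{-j}\eta_j,$$
with $C_*$ depending only on $p$ and $d$.
\end{itemize}

On $[0,T-4^{-k_0}/8]$ the unrefined scheme is monotone and consistent, so its error is $O(h^2)$ with a constant depending on $k_0$. By (A2), level $k_0+1$ is created and satisfies (H1). We choose $C(k_0)$ so that $\delta$ bounds this error, and also the maximum in the definition of $\eta_{k_0+1}$. For small $h$ the computation is then controlled at level $k_0+1$.

Suppose now that it is controlled at level $k$. We write $\eta=\eta_k$ and $\zeta=\zeta^k$, and note that $|\zeta|\lesssim\eta$ and $\omega\le\eta/k$. In the $k$th variables of $\zeta$, let $\hat u:=u_k$, $\hat w:=\beta\hat u^{1-p}$ and $\cD:=\Delta_h-2^{-k}{\bf a}\cdot\nabla_h$. The times of level $k$ are $\vartheta_n=\vartheta_0-n\tau$, and $e^n:=U-\hat u$ at $\vartheta_n$.

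We call a function on $\cQ_k(2)$ \emph{slow} or \emph{flat} if it has the respective form
$$c+O(\jy^2/k)\ \text{ with }|c|\lesssim1,\qquad\qquad c+O(\jy^4/k^2)\ \text{ with }|c|\lesssim1/k,$$
where $c$ may depend on time but not on $y$. Since $\jy^2\lesssim k$, the product of a slow and a flat function is flat. By Lemma~\ref{exact}, smooth functions of $\hat u$ are slow. The $y$-derivatives of $\hat u$ of order at least two are flat, and so are products of two first derivatives.

\begin{lemma}\label{consistency}
Let $\bar\Psi'$ be the mean slope of $\Psi_\tau$ between $\hat u$ and $U$. While level $k$ is the finest and $\vartheta\ge\frac18$, its interior nodes satisfy
\begin{equation}\label{erroreq}
e^{n+1}=\bar\Psi'e^n+\tau\cD e^n+\tau\big(\gamma\omega\hat u^{p+r(p-1)}+\omega\tau\cdot\mathrm{slow}+h^2\cdot\mathrm{flat}+O(2^{-k}\eta)\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $F(\sigma):=\hat u(\vartheta-\sigma)-\Phi_\sigma(\hat u(\vartheta))$. Convection terms are $O(2^{-k})$ and hence flat. Then $F(0)=0$ and $F'=\mathrm{flat}+\mathrm{slow}\cdot F$, so $F$ is flat. Differentiating once more,
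$$F''=\Delta^2\hat u+\Delta(\hat u^p)+p\hat u^{p-1}\Delta\hat u+\mathrm{slow}\cdot F+O(2^{-k}),$$
which is flat. Also $F'(0)=\cD\hat u+h^2\cdot\mathrm{flat}+O(2^{-k}\eta)$, the last term coming from the shift in the argument of ${\bf a}$. Taylor's formula for $F(\tau)$ and \eqref{order} give \eqref{erroreq}.
\end{proof}

\subsection{The error on all levels}

We first show that (H2), which concerns only the peak, controls the error everywhere.

\begin{lemma}\label{global}
Level $k+1$ is created at a time $\vartheta_N=\frac14+O(\epsilon)$. At all nodes with $t\le t_{k+1}$ on the levels up to $k$,
\begin{equation}\label{globalbound}
|U-u_\zeta|\lesssim\eta(1+u_\zeta).
\end{equation}
Moreover, $|e^n|\lesssim\eta\jy^2/k$ on $B_k$ for $0\le n\le N$.
\end{lemma}
\begin{proof}
In this proof $u$, $w$ and $T$ refer to $u_\zeta$. The \emph{core} is the set of points with $x\in\operatorname{supp}\chi$, $t\ge t_{k_0+1}$ and $w\le(1+\lambda/4)(T-t)$. By (A2), (H1) and (H3), it lies in $\cQ_j(0.7)$ while level $j$ is the finest. Coarser nodes in the core are therefore passive. Set
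$$Z:=\ee^{\Lambda t}\Big(1+\chi u^p\big(w-(1+\lambda/8)(T-t)\big)\Big),\qquad\mathcal M:=\partial_t-\Delta+{\bf a}\cdot\nabla-pu^{p-1}.$$
By \eqref{odelike}, near the singularity,
$$\mathcal M\big[u^p(w-(1+\lambda/8)(T-t))\big]=(\lambda/8+o(1))u^p .$$
Away from it, all terms are bounded. Hence, for a large fixed $\Lambda$,
\begin{equation}\label{barrier}
Z\asymp1+u,\qquad\mathcal MZ\ge c(1+u^p)
\end{equation}
wherever $t\ge t_{k_0+1}$ and $w\ge(1+3\lambda/16)(T-t)$.

For $d\ge2$ and $j>k_0$, take a smooth $\varphi_j$ with values in $[0,1]$, equal to one on $\partial B_j$ and to zero at distance at least $2^{-j}$ from it, with $|\partial^m\varphi_j|\lesssim2^{j|m|}$. Otherwise put $\varphi_j:=0$. On the support of $\varphi_j$ we have $w\asymp4^{-j}$ for $t\ge t_j$. So $Z_j:=(1+c_0\varphi_j)Z$ also satisfies \eqref{barrier} if $c_0$ is a small constant.

We prove by induction in time, as long as $t\le t_{k+1}$ and $\vartheta\ge\frac18$, that
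\begin{equation}\label{claim}
|U-u|\le C_0\eta u\ \text{ in the core},\qquad|U-u|\le K\eta Z_j\ \text{ elsewhere on level }j.
\end{equation}
Here $C_0$ does not depend on $K$, and $K$ is large.

\emph{Step 1: the peak.} By (H2) and Lemma~\ref{exact}, $|e^0|\lesssim\eta\jy^2/k$ on $B_k$. The source in \eqref{erroreq} obeys the same bound, $\bar\Psi'=1+O(\tau)$, and $|e^n|\lesssim K\eta$ on $\partial B_k$. The discrete maximum principle gives
\begin{equation}\label{inner}
|e^n|\le C\ee^{Cn\tau}\eta\bigg(\frac{\jy^2}{k}+K\sum_{i=1}^d\frac{\cosh y_i}{\cosh(0.9L_k)}\bigg).
\end{equation}
On $\cQ_k(0.8)$ the last term is below $1/k$ once $k_0$ is large. The same estimate was obtained in each earlier stage $j$ relative to $u_{\zeta^j}$, and during that stage $|u_{\zeta^j}-u|\lesssim\eta(1+u)$ by (H3). The initial phase $t\le t_{k_0+1}$ is covered by the choice of $\delta$ in the same way. This proves \eqref{claim} in the core, at the initial nodes of each level, and at $t=t_{k_0+1}$.

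\emph{Step 2: the other nodes.} Consider a step $S_j^\sigma$ ending outside the core at a node that is not passive. By (H1) and (A2), $w\gtrsim4^{-j}$ there. Its stencil thus lies in the region where \eqref{barrier} holds, and the error on the stencil is at most $K\eta Z_j$. By \eqref{odelike} and (A1), the truncation error of $u$ is $O(\sigma\eta(1+u^p))$. The error after the step is therefore at most
$$K\eta\Big(1+\sigma\big(\Delta_j-{\bf a}\cdot\nabla_j+pu^{p-1}+\epsilon(1+u^{p-1})\big)\Big)Z_j(t-\sigma)+C\sigma\eta(1+u^p),$$
since the operator has non-negative coefficients. By \eqref{barrier} and Taylor expansion, this is at most
$$K\eta Z_j(t)-\sigma\eta\big(K(c-\epsilon)-C\big)(1+u^p)\le K\eta Z_j(t).$$
Passive nodes inherit the bound from a finer level, on which $\varphi=0$ at those nodes. A boundary node of level $j$ is obtained from such steps on level $j-1$, where $\varphi_{j-1}=0$. For $d\ge2$ the subsequent interpolation adds $O(h^2Z)\le c_0K\eta Z$, and for $d=1$ there is no interpolation. This proves \eqref{claim}.

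By \eqref{claim} and (A2), the rescaled maximum of $U$ is $\kappa\vartheta^{-\beta}(1+O(\epsilon))$. It reaches the threshold $\kappa4^\beta$ at $\vartheta=\frac14+O(\epsilon)$. The last assertion follows from \eqref{inner} on $\cQ_k(0.8)$, and from \eqref{globalbound} on the rest of $B_k$.
\end{proof}

This proof used only $0.9\le\vartheta_0\le1.1$, so the term $O(\epsilon)$ in (H1) does not accumulate from level to level.

\subsection{One stage of the algorithm}

Put $\varsigma_n:=(\vartheta_{n+1}/\vartheta_n)^q=1+O(\tau)$ and define $V^n$ by $1+\tau V^n=\varsigma_n\bar\Psi'$. Since $\Phi_\tau'(\hat u)=(1-\tau/\hat w)^{-q}$,
$$V^n=(1+O(\tau))\Big(\frac q{\hat w}-\frac q{\vartheta_n}\Big)+O(\omega+|e^n|).$$
Lemmas~\ref{exact} and~\ref{global} give
\begin{equation}\label{V1}
|V^n|\lesssim\frac{\jy^2}k,\qquad V^n=-\frac{|y|^2-2d\vartheta_n}{4s_k\vartheta_n^2}+O\Big(\frac{\epsilon\jy^4}{k}\Big),
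\end{equation}
while (A2) gives, uniformly on $B_k$,
\begin{equation}\label{V2}
V^n=\bar V^n+O(\epsilon),\qquad\bar V^n(y):=\frac q{\vartheta_n+|y|^2/(4qs_k)}-\frac q{\vartheta_n}\le0 .
\end{equation}
On the whole lattice, let
$$P_n:=\prod_{m=n}^{N-1}(1+\tau\varsigma_m\Delta_h),\qquad\mu_n:=\exp\Big(\tau\sum_{m=n}^{N-1}\bar V^m\Big).$$
Then $0<\mu_n\le1$ and $1-\mu_n\lesssim\jy^2/k$.

\begin{lemma}\label{propagator}
Suppose that $R^{n+1}=R^n+\tau(\varsigma_n\cD+V^n)R^n+\tau F^n$ at the interior nodes of $B_k$. Suppose also that $R^0$ and $F^n$ are defined on the whole lattice and that they, and the boundary values of $R^n$, are bounded by $\jy^4$ in modulus. Then, on $\cQ_k(0.8)$,
$$R^N=\mu_0P_0R^0+\tau\sum_{n=0}^{N-1}\mu_{n+1}P_{n+1}F^n+O(\epsilon\jy^4).$$
Moreover, $P_0\cI\rho=\ee^{\frac34\Delta}\rho+O(\epsilon\|\rho\|\jy^4)$ for every function $\rho$ on the lattice of level $k-1$.
\end{lemma}
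\begin{proof}
Extend $V^n$ by $\bar V^n$, and ${\bf a}$ by zero, outside $B_k$. The operators $1+\tau\varsigma_n\Delta_h$ are the transition operators of a symmetric random walk with holding probabilities bounded away from zero. Over $N$ steps, its maximal displacement has bounded exponential moments. Express $R^N(y)$ as an expectation over this walk, started at $y$ and run backwards in $n$. Each path carries a weight $\prod(1+X_m)$, where $X_m=O(\tau+2^{-k}h)$ has conditional mean $\tau V^m$, evaluated along the path.

After division by $\prod(1+\tau V^m)$, the weight is a martingale with mean one and variance $O(h^2+4^{-k})$. By \eqref{V2} and $|\nabla\bar V^m|\lesssim k^{-1/2}$, the weight accumulated down to step $n$ equals $\mu_n(y)+O(\epsilon)$ in mean square. The walk reaches $\partial B_k$ with probability $O(\ee^{-0.1L_k})$. The first assertion now follows from the Cauchy--Schwarz inequality.

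By Fourier inversion, the kernel of $P_0$ is $h^d$ times that of $\ee^{\frac34\Delta}$, up to a uniform error $O(\epsilon h^d)$; this is the local limit theorem. By the moment bounds, the error is also $O(\epsilon)$ in $\ell^1$ with weight $\langle\cdot\rangle^4$. The second assertion follows because $\cI$ has a bounded stencil and column sums $2^d$.
\end{proof}

We can now follow the three components in (H2) through one stage. Set
$$\gamma_*:=-\frac{\gamma\kappa\beta^r(4^r-1)}{4p\log4},\qquad\Theta:=k\|\ell_k\|+\delta+\epsilon\eta,\qquad\Theta':=\Theta+k|A_k|+k\omega .$$

\begin{lemma}\label{stage}
There is a shift $\zeta^{k+1}$ for which {\rm(H1)}, {\rm(H3)} and the representation in {\rm(H2)} hold at level $k+1$, with
\begin{align}
A_{k+1}&=\Big(1-\frac2k\Big)A_k+\frac{\gamma_*\omega}k\,\mathrm{Id}+O(\Theta/k^2),\label{recA}\\
\|\ell_{k+1}\|&\lesssim\epsilon\eta/k,\label{recl}\\
\tn{\rho_{k+1}}&\le\tfrac23\tn{\rho_k}+O(\Theta'/k^2).\label{recrho}
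\end{align}
\end{lemma}
\begin{proof}
Write $A=A_k$ and $\rho=\rho_k$.

\emph{Step 1: the error of the ODE integrator.} Define
$$z(y,\vartheta):=\gamma\omega\,\hat u(y,\vartheta)^p\int_\vartheta^{\vartheta_0}\hat u(y,\vartheta')^{r(p-1)}\,\ud\vartheta' .$$
Since $-\partial_\vartheta\hat u=\hat u^p+\mathrm{flat}$, we have
$$-\partial_\vartheta z-p\hat u^{p-1}z=\gamma\omega\hat u^{p+r(p-1)}+\omega\cdot\mathrm{flat}.$$
Further, $\cD z=\omega\cdot\mathrm{flat}$, $\partial_\vartheta^2z=\omega\cdot\mathrm{slow}$, and
$$\bar\Psi'=1+\tau p\hat u^{p-1}+\tau^2\cdot\mathrm{slow}+O(\tau|e^n|).$$
We subtract $z$ in \eqref{erroreq} and use $\omega\le\min(h^2,\eta/k)$ and $|e^n|\lesssim\eta\jy^2/k$. The function $E^n:=\vartheta_n^q(e^n-z(\vartheta_n))$ then satisfies
\begin{equation}\label{Eeq}
E^{n+1}=E^n+\tau(\varsigma_n\cD+V^n)E^n+\tau c_n+O(\tau\Theta k^{-2}\jy^4),
\end{equation}
where the $c_n=O(\Theta/k)$ are constant in $y$.

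\emph{Step 2: interpolation.} The cubic rule reproduces $\ell_k+H_A+\pi_k$. By Lemma~\ref{exact},
$$E^0=\ell_k+H_A+\cI\rho+O(h^2k^{-2}\jy^4).$$
The linear rule adds a constant and multiples of the $d$ functions that alternate in sign along one coordinate direction, all of size $O(h^2/k)$.

Let $\Gamma^0$ be $\ell_k+H_A$ plus these additional terms, if present, and let
$$\Gamma^{n+1}:=(1+\tau\varsigma_n\Delta_h)\Gamma^n+\tau c_n .$$
The operator $\Delta_h$ is exact on quadratics, so only the constant term of the polynomial part changes. Thus
\begin{equation}\label{Gamma}
\Gamma^n=y\cdot Ay-2\vartheta_n\operatorname{tr}A+O(\Theta\jy/k).
\end{equation}
The alternating terms are annihilated by $\nabla_h$ and are multiplied by $1-4\nu\varsigma_n$ at each step. At $n=N$ they are $O(h^2\ee^{-c/h^2}/k)$. This is $O(\delta/k^2)$, since they occur only when $\omega>0$, in which case $k\le1/\omega$.

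\emph{Step 3: the remainder.} The difference $R^n:=E^n-\Gamma^n$ satisfies the equation of Lemma~\ref{propagator} with
$$R^0=\cI\rho+O(\Theta k^{-2}\jy^4),\qquad F^n=V^n\Gamma^n+O(\Theta k^{-2}\jy^4).$$
These data and the boundary values are $O(\eta k^{-2}\jy^4)$, because $\jy^2\asymp k$ on $\partial B_k$. Put $\tilde R(y):=4R^N(y/2)$. Lemma~\ref{propagator}, $\mu_n\le1$ and the first bound in \eqref{V1} give
\begin{equation}\label{crude}
|\tilde R|\le|\cT\rho|+O(\Theta'k^{-2}\jy^4).
\end{equation}
If errors with weight $\jy^6$ are allowed, we may replace $\mu_n$ by one and insert \eqref{Gamma} and the second formula in \eqref{V1}. The source becomes a polynomial, on which $P_n$ agrees with the heat semigroup up to $O(\tau)$. Hence
\begin{equation}\label{fine}
\tilde R=\cT\rho+J+O(\Theta k^{-2}\jy^6),\qquad J:=-\frac1{4s_k}\int_0^{\log4}\ee^{\sigma\cL}\big[(|y|^2-2d)H_A\big]\,\ud\sigma .
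\end{equation}
The monic one-dimensional Hermite polynomials satisfy $\mathsf h_2^2=\mathsf h_4+8\mathsf h_2+8$ and $\mathsf h_2\mathsf h_1=\mathsf h_3+4\mathsf h_1$. So the Hermite component of degree two of $(|y|^2-2d)H_A$ is $8H_A$, and that of $J$ is $-(2/k)H_A$.

\emph{Step 4: the new shift.} Up to the alternating terms,
$$\Gamma^N=c+b\cdot y+y\cdot Ay-\tfrac12\operatorname{tr}A,\qquad b=\nabla\ell_k,\quad|c|\lesssim\Theta/k .$$
In the $k$th variables, move the singularity by $\xi$ in space and delay it by $\sigma$, where
$$\xi:=\frac{2ps_k}\kappa b,\qquad\sigma:=\sigma_0-\frac c{\kappa\beta},\qquad\sigma_0:=-\gamma\omega\int_{\vartheta_N}^{\vartheta_0}\Big(\frac\beta\vartheta\Big)^r\ud\vartheta .$$
Then $|\xi|\le C_*k\|\ell_k\|$ and $|\sigma|\lesssim\eta/k$, which gives (H3). The new error at the point $\xi+y$ is
$$\vartheta_N^{-q}E^N(\xi+y)+z(\xi+y,\vartheta_N)+\hat u(\xi+y,\vartheta_N)-\hat u(y,\vartheta_N+\sigma).$$
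By Lemma~\ref{exact}, with functions evaluated at $\vartheta_N$ unless indicated,
\begin{align*}
\vartheta_N^q\big(\hat u(\xi+y)-\hat u(y)\big)&=-b\cdot y+\ell'+O(\Theta k^{-2}\jy^4),\\
\hat u(y)-\hat u(y,\vartheta_N+\sigma)&=\sigma\hat u^p+\sigma\cdot\mathrm{flat}+\sigma^2\cdot\mathrm{slow},\\
\vartheta_N^q(\sigma-\sigma_0)\hat u^p&=-c+O(\Theta k^{-2}\jy^2),
\end{align*}
where $\ell'$ is affine and $\|\ell'\|\lesssim\epsilon\eta/k$. Thus $c+b\cdot y$ is cancelled. What remains of $z$ is
$$\vartheta_N^q(z+\sigma_0\hat u^p)=\gamma\omega\beta^r\vartheta_N^q\hat u^p\int_{\vartheta_N}^{\vartheta_0}\big(\hat w(y,\vartheta)^{-r}-\vartheta^{-r}\big)\,\ud\vartheta .$$
Here $\vartheta_N^q\hat u^p=\kappa\beta+O(\jy^2/k)$ and $\hat w=\vartheta+(|y|^2-2d\vartheta)/(4qs_k)+O(\epsilon\jy^4/k)$. The last display therefore equals
$$\frac{\gamma_*\omega}k|y|^2+c'+O(\epsilon\omega\jy^4/k),$$
with a constant $c'=O(\omega/k)$.

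We multiply the new error by $(\vartheta_N+\sigma)^q=\vartheta_N^q(1+O(\eta/k))$. We then pass to the $(k+1)$st variables, which maps a function $E$ to $4E(y/2)$. The factor $1+O(\eta/k)$ changes $A$ by $O(\eta^2/k^2)$. The translation by $\xi$ changes the polynomial part by an affine function of size $O(\eta^2/k)$, and changes $\cT\rho$, $J$ and $z$ by $O(\eta^2k^{-2}\jy^4)$. The cube $\cQ_{k+1}(1.5)$ corresponds to a subset of $\cQ_k(0.8)$. On its nodes we obtain
$$\vartheta^q(U-u_{k+1})=\ell+H_A+R,$$
where $\ell$ is affine, $\|\ell\|\lesssim\epsilon\eta/k$, the function $R$ satisfies \eqref{crude}, and
$$R=\cT\rho+J+\frac{\gamma_*\omega}k|y|^2+O(\Theta k^{-2}\jy^6).$$
Both properties of $R$ persist when it is extended by zero, since $\jy^2\gtrsim k$ outside the cube.

Split $R$ into a polynomial and a lattice function $\rho_{k+1}$ with $\Pi\rho_{k+1}=0$. The polynomial is $\Pi R+O(h\eta/k^2)$, and it has size $O(\eta/k^2)$. Since $\Pi\cT\rho=0$, this gives \eqref{recA} and \eqref{recl}. Estimate \eqref{recrho} follows from \eqref{crude} and Lemma~\ref{semigroup}.

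Finally, by Lemma~\ref{global} and (A2), the nodes that define $B_{k+1}$ lie between two balls of radii $(1\pm O(\epsilon))L_{k+1}$. This gives (H1).
\end{proof}

\subsection{The main result}

It remains to sum the recursions. Put $D_j:=jA_j$. By \eqref{recl}, $j\|\ell_j\|\le\delta+O(\epsilon\eta_k)$ for $k_0<j\le k+1$. Multiplying \eqref{recA} at level $j$ by $j(j+1)$ therefore gives
$$jD_{j+1}=(j-1)D_j+j\gamma_*\omega\,\mathrm{Id}+O(\delta+\epsilon\eta_k),\qquad k_0<j\le k .$$
This telescopes. Since $|D_{k_0+1}|\le\delta$ and $k_0\omega\le\delta$,
\begin{equation}\label{drift}
D_j=\tfrac12\gamma_*j\omega\,\mathrm{Id}+O(\delta+\epsilon\eta_k),\qquad k_0<j\le k+1 .
\end{equation}
Then \eqref{recrho} gives $j^2\tn{\rho_j}\lesssim\delta+k\omega+\epsilon\eta_k$ for the same $j$. Altogether,
$$\eta_{k+1}\le C_1(\delta+(k+1)\omega)+C_1\epsilon\eta_k .$$
We take $k_0$ large and $\eta_0$, $h$ small, so that $C_1\epsilon\le\frac12$. By induction, the computation is controlled at level $k$, with
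\begin{equation}\label{etabound}
\eta_k\le2C_1(\delta+k\omega),
\end{equation}
for as long as the right-hand side does not exceed $\eta_0$. This leads to our main theorem.

\begin{theorem}\label{main}
Let $u$ satisfy {\rm(A1)--(A3)}, and let $\nu$, $\alpha$ and $\Psi$ be given. For every sufficiently large $k_0$ there are $C,c,h_0>0$ such that the following hold for $h\le h_0$.
\begin{itemize}
\item[\rm(i)] Let $\Psi=\Phi$ and let $\cI$ be cubic. Then Algorithm~\ref{alg} creates infinitely many levels, the times $t_k$ increase to a limit $T_h$, and the boxes $B_k$ shrink to a point $x_h$. The shift $\zeta:=(x_h-x^*,T_h-T)$ satisfies $|\zeta|\le Ch^2$, and
$$|U-u_\zeta|\le Ch^2(1+u_\zeta)$$
at every node of every level.
\item[\rm(ii)] Let $\Psi$ have order $r$ and let $\cI$ be linear or cubic. Then
$$\cE_k\le C(h^2+k\tau^r)\qquad\text{for }k_0<k\le c\tau^{-r}.$$
Along any sequence $h\to0$, with any choice of $k=k(h)>k_0$,
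$$\cE_{k}\to0\quad\text{if and only if}\quad k\tau^r\to0 .$$
In particular, $\liminf_{h\to0}\sup_k\cE_k>0$.
\end{itemize}
\end{theorem}
\begin{proof}
In case (i), $\omega=0$ and \eqref{etabound} holds for all $k$. By (H3), the shifts $\zeta^k$ converge to some $\zeta$ with $|\zeta|\lesssim\delta$. By (H1), $t_k\to T+\zeta_t$ and the nested boxes $B_k$ shrink to $x^*+\zeta_x$. Let $k\to\infty$ in \eqref{globalbound} at a fixed node.

In case (ii), the upper bound and the ``if'' part follow from \eqref{etabound} and Lemma~\ref{global}. For the converse, note that $\cE_k$ is non-decreasing in $k$. It suffices to rule out $\cE_k\to0$ along a sequence with $k=\lfloor c_1/\omega\rfloor$, for each small fixed $c_1>0$.

Pass to a subsequence along which $D_k\to D$ and $\vartheta_0\to\bar\vartheta$. By \eqref{drift} and \eqref{etabound}, $D=\frac12\gamma_*c_1(\mathrm{Id}+O(\epsilon))$, so $D\ne0$. Use the variable $X=y/\sqrt k$ and put
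$$f_\vartheta(X):=\kappa\Big(\vartheta+\frac{|X|^2}{4q\log4}\Big)^{-\beta}.$$
By (H2) and (A2), at time $t_k$ and for small $|X|$,
$$U=f_{\bar\vartheta}(X)+\bar\vartheta^{-q}X\cdot DX+O(|X|^4)+o(1)\qquad\text{as }h\to0 .$$
Suppose that $\cE_k\to0$. Then some translates of $u$ have the same expansion. Their rescaled values of $w$ are bounded above and below near $X=0$, so the logarithm in (A2) has modulus $s_k(1+o(1))$ there. A subsequence of these translates thus converges to $f_{\vartheta'}(X-X')$ for some $\vartheta'\ge0$ and $X'\in\mathbb{R}^d$. Consequently,
$$f_{\vartheta'}(X-X')=f_{\bar\vartheta}(X)+\bar\vartheta^{-q}X\cdot DX+O(|X|^4).$$
The gradients at $X=0$ give $X'=0$, and the values then give $\vartheta'=\bar\vartheta$. Hence $D=0$, a contradiction.
\end{proof}

In case (i), the numerical solution obeys the logarithmic law (A2), centred at $(x_h,T_h)$, up to a factor $1+O(h^2)$. Level $k$ performs $O(k^{d/2}h^{-d-2})$ nodal updates in total. Reaching an amplitude $M$ with relative error ${\tt tol}$ therefore costs
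$$O\big({\tt tol}^{-1-d/2}(\log M)^{1+d/2}\big)$$
updates. In case (ii), \eqref{drift} shows how the computation goes wrong. The explicit Euler method has $\gamma_*>0$ and makes the peak too wide, while the implicit Euler method makes it too narrow.

\section{Tolerances for adaptive algorithms}\label{tol_sec}

The algorithms of \cite{CGKM16} relax their tolerances as the solution grows. Our proof shows how far a bound on the residual can be relaxed without losing the singularity, whatever method produced the approximation.

\begin{theorem}\label{residual}
Let $u$ satisfy {\rm(A1)--(A3)}. Let $U\in C^{2,1}(\bar\Omega\times[0,T'))$ be non-negative and unbounded, and let it satisfy the boundary condition, $|U(\cdot,0)-u_0|\le{\tt tol}$, and
$$|U_t-\Delta U+{\bf a}\cdot\nabla U-U^p|\le{\tt tol}\,\frac{1+U^p}{\log^2(2+U)} .$$
If ${\tt tol}>0$ is sufficiently small, there is a shift with $|\zeta|\le C{\tt tol}$ and $T'=T+\zeta_t$ such that
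$$|U-u_\zeta|\le C{\tt tol}\,(1+u_\zeta)\qquad\text{in }\bar\Omega\times[0,T').$$
The constant and the smallness condition are independent of $U$.
\end{theorem}
\begin{proof}
Fix $k$, and choose $T''<T'$ with $\max U(\cdot,T'')\ge2\kappa4^{\beta k}$. Run the algorithm of Theorem~\ref{main}(i) on $[0,T'']$, replacing each computed value by the value of $U$ at that node. For small $h$, this changes a step of length $\sigma$ by at most $2\sigma{\tt tol}(1+U^p)/\log^2(2+U)$, and an interpolation by at most ${\tt tol}/k^2$.

Take $\delta:=C(k_0)(h^2+{\tt tol})$. The perturbations enter Section~\ref{bound_sec} in three places. In the initial phase they cause an error of at most $\delta$. In Step~2 of Lemma~\ref{global} they are no larger than the errors already allowed. On the finest level $j\le k$ we have $\log(2+U)\asymp j$, so they add $O(\delta/j^2)$ to $e^0$ and $O(\tau\delta/j^2)$ to \eqref{erroreq}. These terms are absorbed in \eqref{inner}, \eqref{Eeq} and $R^0$.

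Hence \eqref{etabound} and \eqref{globalbound} hold, with $\omega=0$, until level $k$ is created. This happens before $T''$, by the choice of that time. Let $h\to0$ and then $k\to\infty$ along subsequences on which the shifts converge. The stated bound follows for $t<T+\zeta_t\le T'$. It shows that $U$ blows up at $T+\zeta_t$, which is therefore equal to $T'$.
\end{proof}

\section{Conclusions}\label{concl_sec}

A rescaling algorithm of fixed resolution can approximate a stable singularity of \eqref{pde} to second order on all scales at once. Scale invariance and consistency are not enough for this. Any reaction integrator of finite order eventually distorts the logarithmic profile, and raising the order only postpones the effect. Exact integration of the reaction, together with interpolation that reproduces quadratics, removes it at essentially no cost.

Three questions remain open. We have not described the computed solution for $k\gg\tau^{-r}$, where Lemma~\ref{ode_lemma} suggests a spurious power law in place of the logarithm. The analysis does not cover degenerate profiles or regional blow-up. Finally, the constant in Theorem~\ref{residual} depends on the exact solution; a computable version would extend the a posteriori bounds of \cite{CGKM16,KM20} to the blow-up time itself.

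\end{document}
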